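\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Many-edged faces of Poisson-Voronoi tessellations\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine, for large $n$, the probability that a two-dimensional face of a $d$-dimensional Poisson-Voronoi tessellation, or of a flat section of it, has $n$ edges. The formula is proved rigorously, with relative error $\cO(n^{-1})$. It contains Hilhorst's formulas for planar cells and for faces in three dimensions. It gives new laws for all $d\geq4$ and for planar sections of spatial tessellations. The limit shape and its fluctuations follow.
\end{abstract}

\section{Introduction}

Scatter point particles in $\mathbb{R}^d$ according to a Poisson process of density $\lambda$, and assign every location to its nearest particle. The result is the \emph{Poisson-Voronoi tessellation}. Random polygons occur in it in three ways. (i) For $d=2$ they are the cells. (ii) For $d\geq3$ they are the two-dimensional faces of the cells. (iii) They appear when the tessellation is cut by a plane, as a polycrystal is cut before it goes under the microscope \cite{Aboav}.

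Mean values for such polygons have been computed since Meijering \cite{Meijering,Okabe}, and more recently in arbitrary dimension \cite{Kabluchko,GKT}. The probability $p_n$ that a polygon has $n$ edges is much harder to obtain. For planar cells it is a $2n$-fold integral \cite{DI,Calka}, for which Hilhorst \cite{H05,H08} found
\begin{equation}
p_n=C_2\,\frac{2(8\pi^2)^{n-1}}{(2n)!}\,[1+\cO(n^{-1})].
\label{planar}
\end{equation}
Here $C_2=0.344\,347\ldots$ is the case $d=2$ of
\begin{equation}
C_d=\prod_{q=1}^\infty\Big(1+\frac{d-3}{q^2}+\frac{d^2}{q^4}\Big)^{-1}.
\label{Cd}
\end{equation}
Hilhorst and Calka \cite{HC} obtained this product for a one-parameter family of line tessellations. After heuristic work with Lazar \cite{HL}, Hilhorst \cite{H16} derived the analogue of (\ref{planar}) for faces in $d=3$.

These derivations are formal expansions, and Ref.\,\cite{H16} states that mathematically its results are conjectures. The closest published theorems that I know \cite{BCR} concern full cells and determine $p_n$ up to a factor $e^{\cO(n)}$. I know of no asymptotic formula, even conjectural, for faces in $d\geq4$ or for sections. Below I prove one formula that covers all these cases.

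\section{Mathematics}

\subsection{The result}

Fix integers $2\leq k\leq d$ and a $k$-dimensional subspace $E\subset\mathbb{R}^d$. The Voronoi cells cut out a tessellation of $E$, which for $k=d$ is the original one. By a \emph{face} I mean a two-dimensional face of this tessellation. Let $p_n$ be the fraction of faces that have $n$ edges, and let $\bar S$ be the mean area of a face. Write $\kappa_j$ for the volume of the unit ball of $\mathbb{R}^j$, and set
\[
a=d(k-1)-k,\qquad
D_d=\cosh\big(\pi\sqrt{3d-3}\,\big)-\cos\big(\pi\sqrt{d+3}\,\big).
\]

\medskip\noindent
\textbf{Theorem 1.} \emph{As $n\to\infty$,}
\begin{equation}
p_n=\frac{G_{d,k}}{D_d}\;n^{-a(d-2)/(2d)}\;\frac{(4\pi^2d)^n}{(2n)!}\,[1+\cO(n^{-1})],
\label{main}
\end{equation}
\emph{where}
\begin{equation}
G_{d,k}=\bar S\,(\lambda\kappa_d)^{2/d}\,
\frac{d\,\Gamma(1+\frac a2)}{2\pi\,\Gamma(\frac{a+2}{d})}
\Big(\frac{d}{d-1}\Big)^{a/2}
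\Big(\frac{\kappa_d}{2\pi\kappa_{d-1}}\Big)^{a/d}.
\label{G}
\end{equation}

The mean area $\bar S$ serves only as a normalization: the number $p_n/\bar S$ of $n$-edged faces per unit face area is fully explicit. The power of $n$ is $-(d-2)^2/2$ for $k=d$ and $-(d-2)^2/(2d)$ for planar sections.

The constant $D_d$ is the product (\ref{Cd}) in closed form. With $2z=\sqrt{3d-3}+i\sqrt{d+3}$ one has $q^4+(d-3)q^2+d^2=|q^2+z^2|^2$ and $|z|^2=d$. Euler's product for $\sinh\pi z$ then gives
\begin{equation}
C_d=2\pi^2d/D_d.
\label{closed}
\end{equation}
For $d=2$ one has $a=0$, $\bar S=1/\lambda$ and $G_{2,2}=1$, so that (\ref{main}) reduces to (\ref{planar}).

The proof occupies the rest of this section and the next two. Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on $d$ and $k$, but not on $n$.

\subsection{From particles to lines}

For $d=k=3$ the following reduction is that of Ref.\,\cite{H16}.

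Almost surely a face is the part of $E$ common to $k-1$ cells. It lies in the plane $\Pi\subset E$ of points equidistant from their $k-1$ particles. These particles all project onto the same point $o\in\Pi$ and lie at the same distance $L$ from it, the \emph{focal distance}.

Consider the $(k-1)$-tuples with $o$ in a unit cube of $E$ and focal distance at most $L$. Their Lebesgue measure is finite, and by translation and dilation it is proportional to $L^a$. By the Mecke formula \cite{SW}, the density of $n$-edged faces is therefore proportional to
\[
J_n=\int\dd(L^a)\,\Prob_L(n).
\]
Here $\Prob_L(n)$ is the probability that a tuple of focal distance $L$, added to the process, produces an $n$-edged face. For $d=2$ we have $L=0$, and $\dd(L^a)$ stands for the unit mass at $0$.

With the same constant of proportionality, the density of face area is
\[
J_*=\int\dd(L^a)\int_\Pi\dd^2p\;e^{-\lambda\kappa_d(|p-o|^2+L^2)^{d/2}}
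=\frac{2\pi}{d}\,\Gamma\Big(\frac{a+2}{d}\Big)(\lambda\kappa_d)^{-(a+2)/d}.
\]
Hence
\begin{equation}
p_n=\bar S\,J_n/J_*.
\label{norm}
\end{equation}

Take $o$ as the origin and let $e=e(\phi)$ be the unit vector of $\Pi$ at angle $\phi$. A further particle at $(re,r')$, with $r>0$ and $r'\in\Pi^\perp$, confines the face to the half-plane
\[
p\cdot e\leq h,\qquad h=(r^2+|r'|^2-L^2)/(2r).
\]
The pairs $(\phi,h)$ form a Poisson process of intensity $\lambda V'(h,L)\,\dd\phi\,\dd h$, where $V'=\partial V/\partial h$. The function $V$ is the integral of $r\,\dd r\,\dd r'$ over the part $r>0$ of the ball $(r-h)^2+|r'|^2<h^2+L^2$. In polar coordinates on $\mathbb{R}^{d-1}$,
\[
V(h,L)=\frac1d\int_{v\in S^{d-2},\,v_1>0}v_1\,\tau^d\,\dd v,
\qquad \tau=hv_1+\sqrt{h^2v_1^2+L^2}.
\]

Define $g(h,L)$ by $V=\kappa_{d-1}g^d$. Then $g$ is homogeneous of degree one and is a weighted $L^d$ norm of $\tau$. Since $g(h,0)=h$ for $h>0$, the function $2v_1$ has norm one. Now $0\leq\partial_h\tau\leq2v_1$ and $\tau\geq2hv_1$, whence
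\begin{equation}
0\leq g'\leq1,\qquad g\geq h,\qquad g\geq cL\ \text{ for } h\geq0.
\label{gbounds}
\end{equation}
The inequality $g\geq h$ is strict when $L>0$.

Integrating $r$ over the whole ball gives
\[
V(h,L)-V(-h,L)=\kappa_{d-1}h(h^2+L^2)^{(d-1)/2}.
\]
Let $h$ be near $1$. In $V(-h,L)$ we then have $\tau\leq\min\{L,L^2/(2hv_1)\}$ and $|\partial_h\tau|\leq\tau/h$. So this term and its $h$ derivative are $\cO(L^{d+1})$. For $d\geq3$ it follows that
\begin{equation}
\begin{aligned}
g^d&=h^d+\tfrac{d-1}{2}L^2h^{d-2}+\cO(L^4),\\
g^{d-1}g'&=h^{d-1}+\tfrac{(d-1)(d-2)}{2d}L^2h^{d-3}+\cO(L^4).
\end{aligned}
\label{gexp}
\end{equation}

\subsection{An exact factorization}

Number the edges counterclockwise. Let $e_i=e(\phi_i)$ be their outward normals, let $\xi_i=\phi_i-\phi_{i-1}$, and let $h(\phi)$ be the support function of the face, with $h_i=h(\phi_i)$. The Mecke formula gives
\[
\Prob_L(n)=\frac1n\int\prod_{i=1}^n\big[\lambda V'(h_i,L)\,\dd\phi_i\,\dd h_i\big]\,
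\exp\Big(-\lambda\int_0^{2\pi}V(h(\phi),L)\,\dd\phi\Big),
\]
where the integral runs over the numbered convex $n$-gons.

I pass to the edge lengths $l_i>0$, as is customary for line processes \cite{Calka}, and to the Steiner point $s=\pi^{-1}\int h\,e\,\dd\phi$, which lies in the polygon. At fixed angles,
\[
\prod_i\dd h_i=\prod_i\sin\xi_i\;\delta^2\Big(\sum_il_ie_i\Big)\,\dd^nl\,\dd^2s .
\]
Indeed, trading $(h_n,h_1)$ for the vertex between these two edges gives a factor $\sin\xi_1$. Trading $h_{i+1}$ for $l_i$, successively for $i=1,\ldots,n-2$, gives $\sin\xi_{i+1}$. The delta function fixes $l_{n-1}$ and $l_n$ and compensates $\sin\xi_n$. Finally, $s$ differs from the chosen vertex by a function of the $l_i$.

Let $2\pi R$ be the perimeter, and put $l_i=2\pi R\ell_i$ and $L=R\zeta$. From now on $h$ and $s$ refer to the polygon shrunk by the factor $R$. Introduce the probability measures
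\[
m=\frac{\dd\phi}{2\pi},\qquad \mu=\sum_i\ell_i\delta_{\phi_i},\qquad \nu=\frac1n\sum_i\delta_{\phi_i},
\]
and write $\hat\mu_q=\int e^{-iq\phi}\dd\mu$. Since $h+h''=2\pi\mu$,
\begin{equation}
h=1+s\cdot e+\sum_{|q|\geq2}\frac{\hat\mu_q}{1-q^2}\,e^{iq\phi}.
\label{h}
\end{equation}
With $g=g(h(\phi),\zeta)$, and an index $i$ for evaluation at $\phi_i$, set
\[
\Lambda=2\pi\kappa_{d-1}\lambda,\qquad
N=\Big(\int g^d\,\dd m\Big)^{1/d},\qquad
W=N^{-nd-a}\prod_ig_i^{d-1}g_i' .
\]

The radial integral in $J_n$ is
\begin{equation}
\int_0^\infty R^{nd+a-1}e^{-\Lambda N^dR^d}\,\dd R=d^{-1}\,\Gamma(n+a/d)\,(\Lambda N^d)^{-n-a/d}.
\label{radial}
\end{equation}
The angular measure $n^{-1}\prod_i\xi_i\,\dd\phi_i$ has total mass $2(2\pi)^{2n}/(2n)!$. After normalization it makes $\phi_1$ uniform and gives the $\xi_i/2\pi$ the Dirichlet law with all parameters equal to $2$. Let $\la\ldots\ra$ denote the average over this law and over the auxiliary variables introduced later. Collecting factors, one finds
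\begin{equation}
J_n=\frac{2(4\pi^2d)^{n-1}}{(2n)!}\;\frac{\Gamma(n+a/d)}{\Gamma(n)\,\Lambda^{a/d}}\;T_n,
\label{factor}
\end{equation}
\begin{equation}
T_n=(n-1)!\,\Big\la\sigma\int\dd^n\ell\;\delta\Big(\sum_i\ell_i-1\Big)\,\delta^2\Big(\sum_i\ell_ie_i\Big)\int\dd^2s\int\dd(\zeta^a)\;W\Big\ra .
\label{T}
\end{equation}
Here $\sigma=\prod_i(\sin\xi_i/\xi_i)$ if all $\xi_i<\pi$, and $\sigma=0$ otherwise. This extends the factorization of Refs.\,\cite{H05,HC}. By (\ref{closed}), (\ref{norm}) and (\ref{factor}), Theorem 1 is equivalent to
\begin{equation}
T_n=C_d\,\Gamma\Big(1+\frac a2\Big)\Big(\frac{d}{(d-1)\,n}\Big)^{a/2}\,[1+\cO(n^{-1})].
\label{goal}
\end{equation}

\section{Independent points}
\label{secpoints}

The main device of the proof is to replace the $n$ correlated edges by $2n$ independent points on a circle.

Let $\eta_1,\ldots,\eta_n$ be independent exponential variables of mean $1$, independent of the angles. Put $\omega^\circ=n^{-1}\sum_i\eta_i\delta_{\phi_i}$. Cut each gap $\xi_i$ into three consecutive pieces, whose proportions are drawn independently from the Dirichlet law $(\frac12,1,\frac12)$. The two pieces that touch $\phi_i$ form an interval
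\[
I_i=[\phi_i-\alpha_i,\,\phi_i+\beta_i].
\]
Give its left end the mark $2\eta_i\beta_i/|I_i|$ and its right end the mark $2\eta_i\alpha_i/|I_i|$. The barycenter of the two marks is then $\phi_i$. Call the $2n$ end points $\theta_j$ and their marks $\gamma_j$.

Divided by $2\pi$, the $3n$ pieces have a joint Dirichlet law with parameters $\frac12,1,\frac12,\frac12,1,\frac12,\ldots$. By the aggregation property of that law, the $2n$ spacings of the $\theta_j$ are uniform on their simplex. By the same property, the ratios $\beta_i/|I_i|$ are independent of these spacings and of each other, with law Beta$(\frac12,\frac12)$. Such a ratio splits an exponential variable into two independent Gamma$(\frac12)$ variables. Hence, \emph{up to relabeling, the $\theta_j$ are independent and uniform, and their marks are independent $\chi^2_1$ variables}. In particular $\la\gamma_j\ra=1$ and $\la\gamma_j^2\ra=3$.

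For a real distribution $u$ on the circle let $\|u\|^2=\sum_q|\hat u_q|^2/(1+q^2)$, the square of the $H^{-1}$ norm. Let $\mathcal H$ be the Hilbert space of pairs $x=(x_1,x_2)$ in $H^{-1}\times H^{-1}$ with $x_2$ of total mass zero. Define
\[
y=(\omega^\circ-m,\;\nu-m),\qquad
\tilde y=\frac1{2n}\sum_{j=1}^{2n}Y_j,\qquad
Y_j=(\gamma_j\delta_{\theta_j}-m,\;\delta_{\theta_j}-m).
\]
The $Y_j$ are independent, identically distributed and centered. The Fourier modes $q\geq0$ of $\sqrt n\,\tilde y$ are mutually uncorrelated. Each mode $q\geq1$ is a complex 2-vector with vanishing pseudo-covariance and with covariance matrix
\[
\Sigma=\frac12\begin{pmatrix}3&1\\1&1\end{pmatrix}.
\]

Let $\Delta=\tilde y-y$. Its two components have primitives that vanish outside the $I_i$ and are bounded on $I_i$ by $\eta_i/n$ and $1/n$, respectively. Therefore
\begin{equation}
\|\Delta\|^2\leq\frac{C}{n^2}\sum_i|I_i|\,(1+\eta_i)^2,\qquad \|\Delta_2\|\leq\frac Cn .
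\label{Delta}
\end{equation}
The $\xi_i$ and $|I_i|$ are $\cO(n^{-1})$ in every $L^r$ norm with $r<\infty$, and hence so is $\|\Delta\|$.

I will use Bernstein's inequality in the following form \cite[Theorem 3.3]{Pinelis}. Let $U_1,\ldots,U_r$ be independent centered vectors in a separable Hilbert space, with $\la\|U_j\|^l\ra\leq\frac12\,l!\,b^l$ for all integers $l\geq2$. Then
\begin{equation}
\Prob\Big(\Big\|\sum_jU_j\Big\|\geq rt\Big)\leq2\exp\Big(-\frac{rt^2}{2b^2+2bt}\Big).
\label{bernstein}
\end{equation}

\section{The large-$n$ limit}

What remains is a Laplace problem of the kind studied by Bolthausen \cite{Bolthausen} and by Albeverio and Liang \cite{AL}. Their integrability hypotheses fail for $\chi_1^2$ marks, so I give the estimates in full.

\subsection{Far from the circle}

Let $\mathcal U_\rho$ be the region where $\|\mu-m\|$, $\|\nu-m\|$, $|s|$ and $\zeta$ are all less than $\rho$.

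\medskip\noindent
\textbf{Lemma 1.} \emph{For each $\rho>0$, the complement of $\mathcal U_\rho$ contributes $\cO(e^{-cn})$ to $T_n$.}

\medskip\noindent
\emph{Proof.} I first bound the mass of the $\ell$ integral. By homogeneity, $\delta(\sum\ell_i-1)$ may be replaced there with $n-2$ times the indicator of $\sum\ell_i\leq1$. Use $\delta^2$ to eliminate the two edges adjacent to the largest gap, which is at least $2\pi/n$. The resulting inverse sine is canceled by $\sigma$, so that
\begin{equation}
(n-1)!\;\sigma\int\dd^n\ell\;\delta\Big(\sum\ell_i-1\Big)\,\delta^2\Big(\sum\ell_ie_i\Big)\leq n^3 .
\label{mass}
\end{equation}

By (\ref{gbounds}), $N\geq\int h\,\dd m=1$. On the arc where $s\cdot e\geq|s|/2$ we have $h\geq|s|/2$, so also $N\geq c(|s|+\zeta)$. The Lipschitz constant of $h$ is at most $|s|+\pi$. Hence the probability densities $F=(g/N)^d$ are uniformly Lipschitz and uniformly bounded. Since $g'\leq1$,
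\[
W\leq N^{-n}\prod_iF(\phi_i)^{1-1/d}.
\]

Fix $\varepsilon_1>0$ and consider the region $N\geq1+\varepsilon_1$. By the Arzel\`a-Ascoli theorem there is a finite family of strictly positive Lipschitz functions $F_*$, with $\int F_*\dd m\leq1+\varepsilon_1/2$, such that every $F$ lies below one of them. The $I_i$ have total length at most $2\pi$ and $\log F_*$ is Lipschitz, so
\[
\prod_iF_*(\phi_i)\leq C\prod_jF_*(\theta_j)^{1/2}.
\]
Independence of the $\theta_j$ and Jensen's inequality give
\[
\Big\la\prod_iF_*(\phi_i)^{1-1/d}\Big\ra\leq C(1+\varepsilon_1/2)^n .
\]
For large $n$, the integral of $\max\{1+\varepsilon_1,c(|s|+\zeta)\}^{-n}$ over $s$ and $\zeta$ is $\cO((1+\varepsilon_1)^{-n})$. In view of (\ref{mass}), this region contributes $\cO(e^{-cn})$.

Now consider $N<1+\varepsilon_1$. Among convex bodies of perimeter $2\pi$, the pairs (body, $\zeta$) with $N\leq2$ form a compact set. The equality $N=1$ forces $g$ to be constant and equal to $h$, that is, $h\equiv1$ and $\zeta=0$. Moreover $\mu$ is a weakly continuous function of the body, and weak convergence of probability measures implies convergence in $H^{-1}$.

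So, given $\varepsilon_2>0$, a small enough $\varepsilon_1$ ensures that $\|\mu-m\|$, $|s|$ and $\zeta$ are less than $\rho$ and that $W\leq(1+\varepsilon_2)^{n}$. Outside $\mathcal U_\rho$ we must then have $\|\nu-m\|\geq\rho$. By (\ref{Delta}) and (\ref{bernstein}) this has probability $\cO(e^{-cn})$, with $c$ depending only on $\rho$. Choose $\varepsilon_2<c/2$ and use (\ref{mass}) again. \hfill$\square$

\subsection{Near the circle}

For $|s|<1$ the constraint $\sum\ell_ie_i=0$ and the integral over $s$ can be removed together. Set
\[
\omega_i=(1+s\cdot e_i)\,\ell_i,\qquad \omega=\sum_i\omega_i\delta_{\phi_i},
\]
which is the tilt familiar from empirical likelihood \cite{Owen}. The $\omega_i$ sum to one. They determine $s$, because $s$ is the critical point of the strictly concave function $\int\log(1+s\cdot e)\,\dd\omega$.

Let $M=\int ee^{T}(1+s\cdot e)^{-1}\dd\mu$. Inserting
\[
1=\int\dd^2s\;\det M\;\delta^2\Big(\sum_i\frac{\omega_ie_i}{1+s\cdot e_i}\Big)
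\]
and substituting $\ell_i$ for $\omega_i$ gives
\begin{equation}
\delta\Big(\sum\omega_i-1\Big)\dd^n\omega
=\det M\prod_i(1+s\cdot e_i)\;\delta\Big(\sum\ell_i-1\Big)\delta^2\Big(\sum\ell_ie_i\Big)\dd^n\ell\,\dd^2s .
\label{tilt}
\end{equation}
Multiplied by $(n-1)!$, the left side is the law of $\omega^\circ$ normalized to mass one. The total mass of $\omega^\circ$ is independent of this normalized measure.

All these quantities extend to $x$ in a small ball of $\mathcal H$. Let $\omega$ be $m+x_1$ normalized to mass one, and let $\nu=m+x_2$. By the implicit function theorem, $\int e\,(1+s\cdot e)^{-1}\dd\omega=0$ has a small analytic solution $s(x)$. Put $\mu=\omega/(1+s\cdot e)$ and define $h$ by (\ref{h}).

Then $h$ is an analytic function of $x$ with values in the Sobolev space $H^1$. That space is a Banach algebra of continuous functions and is dual to $H^{-1}$. The following functions are therefore analytic, with bounded derivatives of each order on a small ball:
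\begin{align*}
\Psi&=(d-1)\int\log h\,\dd\nu-\log\int h^d\,\dd m-\int\log(1+s\cdot e)\,\dd\nu,\\
B&=\frac{d-1}{2}\,\frac{\int h^{d-2}\,\dd m}{\int h^d\,\dd m}-\frac{(d-1)(d-2)}{2d}\int h^{-2}\,\dd\nu,\\
A&=\Big(\int h^d\,\dd m\Big)^{-a/d}B^{-a/2}\,(\det M)^{-1}.
\end{align*}
At $x=0$ they equal $0$, $(d-1)/d$ and $4\,(d/(d-1))^{a/2}$, respectively.

Let $\delta>0$ be small. Let $\chi(x)\in[0,1]$ be a smooth function of $\|x\|^2$, equal to $1$ for $\|x\|\leq\delta/2$ and to $0$ for $\|x\|\geq\delta$. Restrict (\ref{T}) to $|s|<1$ and $\zeta\leq\delta$, and insert the average of $\chi(y)$ over the total mass of $\omega^\circ$. This factor lies in $[0,1]$, and for small $\rho$ it equals $1-\cO(e^{-cn})$ on $\mathcal U_\rho$. By Lemma 1 the error committed is exponentially small.

For $d\geq3$, Eq.\,(\ref{gexp}) gives
\begin{equation}
W=W|_{\zeta=0}\,\exp\big[-nB\zeta^2+\cO(n\zeta^4+\zeta^2)\big].
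\label{zeta}
\end{equation}
The $\zeta$ integral thus produces $\Gamma(1+\frac a2)(nB)^{-a/2}[1+\cO(n^{-1})]$, uniformly on the ball. For $d=2$ there is no such integral, and this expression is correct with $a=0$. With (\ref{tilt}) we arrive at
\begin{equation}
T_n=\Gamma\Big(1+\frac a2\Big)n^{-a/2}\,\la\sigma f(y)\ra\,[1+\cO(n^{-1})]+\cO(e^{-cn}),
\qquad f=\chi A\,e^{n\Psi}.
\label{local}
\end{equation}

\subsection{The elastic modes}

Write $h=1+u$. Since $\int u\,\dd m=0$ exactly, $\Psi$ has no linear term. Its quadratic term is
\[
(d-1)\int u\,\dd x_2-\frac{d^2-1}{2}\int u^2\,\dd m-\int s\cdot e\;\dd x_2+\frac12\int(s\cdot e)^2\,\dd m .
\]
To first order, $\hat u_1=\hat x_{1,1}$ and $\hat u_q=\hat x_{1,q}/(1-q^2)$ for $q\geq2$. Hence $\Psi=\frac12Q(x)+\cO(\|x\|^3)$, where
\[
\tfrac12Q(x)=\sum_{q\geq1}\hat x_q^\dagger K_q\hat x_q,\qquad
K_q=\begin{pmatrix}-c_q&b_q\\ b_q&0\end{pmatrix}.
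\]
The entries are $b_1=d-2$ and $c_1=d^2-2$, and
\[
b_q=\frac{d-1}{1-q^2},\qquad c_q=\frac{d^2-1}{(1-q^2)^2}\qquad(q\geq2).
\]
Direct calculation gives
\begin{equation}
\det(1-\Sigma K_q)=1+\tfrac32c_q-b_q-\tfrac12b_q^2
=\begin{cases}
d^2+d-2,&q=1,\\[2pt]
\dfrac{q^4+(d-3)q^2+d^2}{(q^2-1)^2},&q\geq2.
\end{cases}
\label{det}
\end{equation}
These determinants are positive. The eigenvalues of $\Sigma K_q$ are real and have a nonpositive product, so both are less than $1$. They are $\cO(q^{-2})$, and are therefore bounded away from $1$ uniformly in $q$.

Let $Z_j$ be independent Gaussian vectors with the mean and covariance of the $Y_j$, and let $\tilde z=(2n)^{-1}\sum_jZ_j$. The law of $\sqrt n\,\tilde z$ does not depend on $n$. Using $\prod_{q\geq2}(1-q^{-2})=\frac12$, we get
\begin{equation}
\la e^{nQ(\tilde z)/2}\ra=\prod_{q\geq1}\det(1-\Sigma K_q)^{-1}=C_d/4 .
\label{gauss}
\end{equation}
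This average stays finite when $Q$ is multiplied by a number slightly larger than $1$.

\subsection{An integrable bound}

Call $X=(2n)^{-1}\sum_jt_jU_j$ a \emph{mixed sum} if each $U_j$ is $Y_j$ or $Z_j$ and the $t_j\in[0,1]$ are fixed numbers. Let
\[
w_{\varepsilon,\delta}(x)=\exp\big[\tfrac n2Q(x)+\varepsilon n\|x\|^2\big]\;\mathbf 1\{\|x\|\leq\delta\}.
\]

\medskip\noindent
\textbf{Lemma 2.} \emph{There are $\varepsilon>0$ and $p>1$ such that, for each sufficiently small $\delta$, $\la w_{\varepsilon,\delta}(X)^p\ra\leq C$. This holds uniformly in $n$, for all mixed sums $X$ and for $X=y+t\Delta$ with $0\leq t\leq1$.}

\medskip\noindent
\emph{Proof.} Let $\cP$ project onto the modes $|q|\leq q_0$. Let $|\cdot|_*$ be the Euclidean norm on its range in which $\sqrt n\,\cP\tilde y$ has unit covariance. The eigenvalue bound gives $Q(\cP x)\leq(1-4\vartheta)|\cP x|_*^2$ for some $\vartheta\in(0,\frac14)$. Also $\|\cP x\|\leq C|\cP x|_*$ and $|Q(x)|\leq C\|x\|^2$, and $Q$ does not couple different modes. For small $\varepsilon$ and $p-1$ it follows that
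\[
p^2\big[\tfrac12Q(x)+2\varepsilon\|x\|^2\big]\leq\tfrac12(1-3\vartheta)\,|\cP x|_*^2+C'\,\|x-\cP x\|^2 .
\]
None of $\vartheta,\varepsilon,p,C'$ depends on $q_0$.

Let $X$ be a mixed sum. We have $\|Y_j-\cP Y_j\|\leq Cq_0^{-1/2}(1+\gamma_j)$, and $Z_j-\cP Z_j$ is Gaussian with mean square norm $\cO(q_0^{-1})$. So (\ref{bernstein}) applies to $X-\cP X$ with $b=Cq_0^{-1/2}$:
\[
\Prob(\|X-\cP X\|\geq t)\leq2e^{-nt^2/(2b^2)},\qquad t\leq b.
\]
Fix $q_0$ so large that $1/(2b^2)>C'/\vartheta$.

In any unit direction of the range of $\cP$, the logarithmic moment generating function of $t_jU_j$ is at most $v^2(1+C|v|)$ for small argument $v$. Chernoff's bound, applied to a finite net of directions, gives some $t_0>0$ with
\[
\Prob(|\cP X|_*\geq t)\leq Ce^{-(1-\vartheta)nt^2/2},\qquad t\leq t_0 .
\]
Choose $\delta_0\leq b$ so that $\|x\|\leq\delta_0$ implies $|\cP x|_*\leq t_0$. Apply H\"older's inequality with exponents $1/(1-\vartheta)$ and $1/\vartheta$, and integrate the two tail bounds. This yields
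\begin{equation}
\la w_{2\varepsilon,\delta_0}(X)^{p^2}\ra\leq C,
\label{strong}
\end{equation}
which proves the claim for mixed sums.

Now let $X=y+t\Delta$, and suppose $\|X\|\leq\delta$. Then $m+X_1$ is a positive measure. Testing it against a tent function of height $1$ and half-width $\delta^{2/3}$ shows that its atoms are at most $C\delta^{2/3}$. The mass $\eta_i/n$ is spread over at most three atoms, so $\eta_i\leq Cn\delta^{2/3}$. For $n\geq1/\delta$, Eq.\,(\ref{Delta}) then gives
\[
\|\Delta\|\leq C\delta^{2/3},\qquad
n\|\Delta\|^2\leq C\delta^{2/3}\sum_i|I_i|(1+\eta_i).
\]
Since $X=\tilde y-(1-t)\Delta$, for small $\delta$ we obtain
\[
w_{\varepsilon,\delta}(X)\leq w_{2\varepsilon,\delta_0}(\tilde y)\,
\exp\Big[C\delta^{2/3}\sum_i|I_i|(1+\eta_i)\Big],
\]
with $C$ independent of $\delta$. The $\eta_i$ are independent of the $I_i$, and $\sum|I_i|\leq2\pi$. By convexity, any fixed power of the last factor has a bounded average once $\delta$ is small. H\"older's inequality and (\ref{strong}) complete the proof. \hfill$\square$

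\subsection{Evaluation of the average}

Fix $\delta$ small enough for Lemma 2 and such that $|\Psi-\frac12Q|\leq\frac12\varepsilon\|x\|^2$ for $\|x\|\leq\delta$. Write $w=w_{\varepsilon,\delta}$, and split
\[
f=f_0+f_1,\qquad f_0=A(0)\,\chi\,e^{nQ/2}.
\]
For $j\geq1$, the $j$th derivative of $n\Psi$ is $\cO(n^{j/2})$ and that of $n(\Psi-\frac12Q)$ is $\cO(n^{(j-1)/2})$, up to powers of $1+\sqrt n\|x\|$. These powers are absorbed by $e^{\varepsilon n\|x\|^2/2}$. Hence for each $r\geq0$,
\begin{equation}
\|D^rf\|\leq Cn^{r/2}w,\qquad \|D^rf_1\|\leq Cn^{(r-1)/2}w .
\label{derivs}
\end{equation}
Each remainder below is $w$ times a variable with finite moments of all orders. It is bounded by H\"older's inequality and Lemma 2.

\medskip
(i) \emph{Removing $\sigma$.} Since $0\leq1-\sigma\leq C\sum\xi_i^2$, we have $\la\sigma f(y)\ra=\la f(y)\ra+\cO(n^{-1})$.

\medskip
(ii) \emph{Passing from $y$ to $\tilde y$.} Let $Q(\cdot,\cdot)$ be the bilinear form of $Q$. Then
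\[
Df(x)[\Delta]=nf(x)\,Q(x,\Delta)+\cO(w(x)\|\Delta\|).
\]
Taylor's formula, with (\ref{Delta}) and (\ref{derivs}), gives
\[
\la f(\tilde y)\ra-\la f(y)\ra=n\,\la f(y)\,Q(y,\Delta)\ra+\cO(n^{-1}).
\]
It suffices to show that, on the support of $f$, the conditional mean of $Q(y,\Delta)$ given $y$ is $\cO(n^{-2})$ in every $L^r$.

Write $Q(y,\Delta)=\int u_1\dd\Delta_1+\int u_2\dd\Delta_2$. For $q\neq0$, with $b_{-q}=b_q$ and $c_{-q}=c_q$,
\[
\hat u_{1,q}=b_q\hat\nu_q-c_q\hat\omega^\circ_q,\qquad \hat u_{2,q}=b_q\hat\omega^\circ_q .
\]
Both $q^2b_q+d-1$ and $q^2c_q$ are summable, and the mass of $\omega^\circ$ is bounded on the support of $f$. So $u_1''$ is a constant multiple of $\nu$ plus a uniformly bounded function, and $u_2''$ is a constant multiple of $\omega^\circ$ plus such a function.

On each $I_i$ the measure $\Delta_1$ annihilates linear functions, by the choice of the barycenter. Therefore
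\[
\Big|\int u_1\dd\Delta_1\Big|\leq C\sum_i\frac{\eta_i}{n}\,|I_i|\,\Big(\frac1n+|I_i|\Big),
\]
which is $\cO(n^{-2})$ in every $L^r$.

Within the gap $(\phi_{i-1},\phi_i)$, the measure $\Delta_2$ moves a mass $1/(2n)$ inward from each end, over distances $\beta_{i-1}$ and $\alpha_i$. Inside the gap $u_2''$ is bounded, so
\[
\int u_2\dd\Delta_2=\frac1{2n}\sum_i\big[u_2'(\phi_{i-1}+)\,(\beta_{i-1}-\alpha_i)+\cO(\xi_i^2)\big].
\]
Given $y$, the variables $\beta_{i-1}$ and $\alpha_i$ have the same mean. What remains is $\cO(n^{-2})$ in every $L^r$. Thus $\la f(y)\ra=\la f(\tilde y)\ra+\cO(n^{-1})$.

\medskip
(iii) \emph{Passing from $\tilde y$ to $\tilde z$.} Following Lindeberg, replace the $Y_j$ by the $Z_j$ one at a time. Let $X_j$ be the mixed sum at the $j$th step, with its $j$th term omitted. Expand $f$ around $X_j$. The terms of order one and two cancel, and the Gaussian term of order three vanishes. Each of the $2n$ remainders is $\cO(n^{-4}\cdot n^2)$. Hence
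\[
\la f(\tilde y)\ra-\la f(\tilde z)\ra=\frac{n^{3/2}}{6(2n)^3}\sum_j\la\Phi(X_j)\ra+\cO(n^{-1}),
\]
where $\Phi(x)=n^{-3/2}\la D^3f(x)[Y_1,Y_1,Y_1]\ra$.

The function $\Phi$ also obeys the first bound in (\ref{derivs}). The same replacement, now with a third-order remainder, makes $X_j$ fully Gaussian at a cost $\cO(n^{-1/2})$ in $\la\Phi(X_j)\ra$. A centered Gaussian law is symmetric and $D^3f_0$ is odd, so $f_0$ then contributes nothing. By (\ref{derivs}), $f_1$ contributes $\cO(n^{-1/2})$. So $\la\Phi(X_j)\ra=\cO(n^{-1/2})$, and $\la f(\tilde y)\ra=\la f(\tilde z)\ra+\cO(n^{-1})$.

\medskip
(iv) \emph{The Gaussian average.} Taylor's formula gives
\[
f_1=\chi\,e^{nQ/2}\Big(DA(0)[x]+\frac n6A(0)\,D^3\Psi(0)[x,x,x]\Big)+\cO(w/n).
\]
The first term is odd, so $\la f_1(\tilde z)\ra=\cO(n^{-1})$. In $\la f_0(\tilde z)\ra$ the cutoff $\chi$ may be dropped at a cost $\cO(e^{-cn})$, by H\"older's inequality and the remark after (\ref{gauss}).

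\medskip
Together, the four steps and (\ref{gauss}) give
\[
\la\sigma f(y)\ra=\tfrac14A(0)\,C_d+\cO(n^{-1})=\Big(\frac{d}{d-1}\Big)^{a/2}C_d+\cO(n^{-1}).
\]
Substitution in (\ref{local}) yields (\ref{goal}). Theorem 1 is proved. \hfill$\square$

\section{The shape of a many-edged face}

\subsection{Limit law}

Recall that the face has perimeter $2\pi R$, support function $Rh$ about $o$, and focal distance $L$.

\medskip\noindent
\textbf{Theorem 2.} \emph{Condition the typical face to have $n$ edges, and let $n\to\infty$. The following three quantities converge jointly in law to independent limits.}

(a) \emph{$(\Lambda R^d-n)/\sqrt n$ tends to a standard Gaussian variable.}

(b) \emph{For $d\geq3$, $\frac{2(d-1)}{d}\,n\,L^2/R^2$ tends to a $\chi^2$ variable with $a$ degrees of freedom.}

(c) \emph{$\sqrt n\,(h-1)$ tends, in the uniform norm, to the centered Gaussian process of covariance}
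\[
\sum_{q\geq1}\frac{3\cos q(\phi-\phi')}{q^4+(d-3)q^2+d^2}.
\]

\noindent
\emph{Proof.} The conditional law of $(h,\zeta)$ is given by the normalized integrand of $T_n$. By Lemma 1 it may be localized as in (\ref{local}).

The central limit theorem in $\mathcal H$ and (\ref{Delta}) show that $\sqrt n\,y$ converges in law to $\sqrt n\,\tilde z$. Therefore $\sigma f(y)-A(0)e^{nQ(y)/2}$ tends to zero in probability. By Lemma 2 the weights $\sigma f(y)$ are uniformly integrable. So under the weighted law $\sqrt n\,y$ tends to a Gaussian vector whose mode $q\geq1$ has covariance $(\Sigma^{-1}-K_q)^{-1}$.

The upper left entry of this matrix is $3/[2\det(1-\Sigma K_q)]$. Together with (\ref{det}) and the differentiability of $x\mapsto h\in H^1$, this gives (c). Since $B(y)\to(d-1)/d$, Eq.\,(\ref{zeta}) gives (b) and its independence of (c).

By (\ref{radial}), $\Lambda N^dR^d$ is a Gamma variable of parameter $n+a/d$, independent of $(h,\zeta)$. By (b), (c) and (\ref{gexp}), $N-1$ is of order $n^{-1}$ in probability. This gives (a). \hfill$\square$

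\medskip
The face thus approaches a disk of radius $(n/\Lambda)^{1/d}$. For $d\geq3$ its focal distance shrinks as $n^{1/d-1/2}$, and this accounts for the power of $n$ in (\ref{main}). For $d=k=2$ and $d=k=3$, Theorem 2 confirms the leading-order predictions of Refs.\,\cite{H05} and \cite{HL,H16}.

\subsection{Three-dimensional systems and Lewis's law}

In $d=3$ the faces have number density $(1+24\pi^2/35)\lambda$ and area density $(32\pi\lambda/3)^{1/3}\Gamma(\frac53)$ \cite{Meijering,Okabe}. With $D_3=\cosh\pi\sqrt6-\cos\pi\sqrt6$, Theorem 1 becomes
\[
p_n=\frac{35}{35+24\pi^2}\Big(\frac{27}{2\pi n}\Big)^{1/2}\frac{(12\pi^2)^n}{D_3\,(2n)!}\,[1+\cO(n^{-1})].
\]
By (\ref{closed}) this is exactly Eq.\,(1.4) of Ref.\,\cite{H16}, which is hereby proved.

A planar section of the same tessellation has $\frac1{15}\Gamma(\frac13)(16\pi^5\lambda^2/9)^{1/3}$ cells per unit area \cite{Meijering,Okabe}. Its sidedness law is
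\[
p_n=\frac{15\,\sqrt{3\pi/2}}{\Gamma(\frac13)\,(32\pi^7/9)^{1/3}}\;n^{-1/6}\,\frac{(12\pi^2)^n}{D_3\,(2n)!}\,[1+\cO(n^{-1})].
\]
Up to powers of $n$, many-sided cells are therefore $(3/2)^n$ times more frequent in such a section than in the planar tessellation.

Lewis's empirical law \cite{Lewis} says that the mean area $\bar S_n$ of an $n$-sided cell is linear in $n$. The area is at most $\pi R^2$, and $\Lambda R^d$ is at most the Gamma variable above because $N\geq1$. This supplies the uniform integrability needed to deduce from Theorem 2 that
\[
\bar S_n=\pi\,(n/\Lambda)^{2/d}\,[1+o(1)].
\]
For $d=2$ this is the linear law $n/(4\lambda)$ of Ref.\,\cite{H05}. In a planar section of a spatial tessellation it is $\pi(n/2\pi^2\lambda)^{2/3}$, so there Lewis's law fails at large $n$.

\section{Conclusion}

One law governs all many-edged two-dimensional faces of Poisson-Voronoi tessellations and of their sections. In particular $n^2p_{n+1}/p_n\to\pi^2d$, so the sidedness statistics of a single planar cut determine the dimension of the surrounding space.

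I have bounded the $n^{-1}$ correction in (\ref{main}) but have not computed its coefficient. The method also relies on the cyclic order of the edges, and so does not apply to the number of faces of a three-dimensional cell.

\end{document}
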